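\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ss}{S_{\rm start}}
\newcommand{\Se}{S_{\rm end}}

\title{\sc A Non-Perturbative de~Sitter Entropy Bound\\ on Non-Eternal Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the de~Sitter entropy bound on non-eternal inflation follows from positivity, locality and de~Sitter invariance. We work in the limit where gravity decouples, and allow any matter sector with an invariant vacuum, normalizable or not. Unless inflation is eternal, the probability of $N$ $e$-foldings with an entropy gain $\Delta S$ is at most $c\,(1+N)\,e^{(\Delta S-3N)/2}$, where $c$ does not depend on the theory. The proof uses neither slow roll, weak coupling, a classical trajectory, nor the null energy condition. In a theory that can inflate for arbitrarily long, the entropy must asymptotically grow by at least $6$ per $e$-folding. For Markovian dynamics with detailed balance, including any number of fields and tunneling, the rate is $12$, and we obtain the optimal exponent for the tail of the duration. Each of the three coefficients is optimal under its assumptions.
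\end{abstract}

\section{Introduction}

During inflation the horizon grows, and so does the Gibbons--Hawking entropy $S=\pi/G_NH^2$ \cite{GH}. Arkani-Hamed, Dubovsky, Nicolis, Trincherini and Villadoro \cite{ADNTV} argued that this growth has a minimal rate: if matter obeys the null energy condition and inflation is not eternal, then $dS/dN\gg1$. The number of modes left to a late observer is then bounded by $e^S$, as holography would suggest. Their argument is an order-of-magnitude estimate around a classical solution. It takes large or strongly coupled fluctuations as the sign of eternal inflation.

More is known for slow roll. On a constant slope the transition to eternal inflation occurs at $dS/dN=12$ \cite{CDNSZ}, where the mean reheating volume reaches $e^{\Delta S/2}$ \cite{DSV1}. This has been extended to other dimensions, higher-derivative gravity and two-field examples \cite{DSV2}, and to the first slow-roll corrections \cite{LP}. It has also been related to the $c_m=1$ barrier of Liouville gravity \cite{CIM}. These results rest on a nearly free inflaton, and there is an obstacle to going further. Eternal inflation is decided by exponentially rare fluctuations, which can lie outside the effective theory even when typical fluctuations are weakly coupled \cite{CGP}. One should not expect perturbation theory to give a general proof.

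In this paper we give a proof that does not expand in any coupling. Suppose that inflation is not eternal, and that with some fixed probability it lasts $N$ $e$-foldings while the entropy increases by $\Delta S$. We show that
\begin{align}
3N&\le\Delta S+O(\ln N) &&\text{for any matter sector,}\label{three}\\
6N&\le\Delta S+O(1) &&\text{as $N\to\infty$ in any one theory,}\label{six}\\
12N&\le\Delta S+O(\sqrt N) &&\text{for any reversible Markovian dynamics.}\label{twelve}
\end{align}
The first inequality is our main result. It says that the number $e^{3N}$ of Hubble volumes produced is at most $e^{\Delta S}$, up to a power of $N$. This is the holographic statement proposed in \cite{ADNTV}, now with a definite exponent and at arbitrary coupling. When it fails, we prove that the inflating volume grows exponentially, and we bound the rate from below. The last inequality extends the constant-slope coefficient of \cite{CDNSZ} to arbitrary potentials and to tunneling.

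The idea is the following. The initial state occurs as a fluctuation of the vacuum, with a weight fixed by its entropy. If it inflates for $N$ $e$-foldings it correlates $e^{3N}$ Hubble patches. For $\Delta S<3N$ the vacuum fluctuations of the inflating volume are then larger than independent patches could produce. De~Sitter symmetry allows such an excess only in the complementary series (or the trivial representation), whose contribution is a positive sum of exponentials in time. It therefore cannot switch off later.

Several ingredients have precedents. The competition between the no-boundary weight and the factor $e^{3N}$ was tied to slow-roll eternal inflation in \cite{HHH}. The threshold for the fluctuations is analogous to that of Kesten and Stigum for branching processes \cite{KS}. The principle that asymptotic decay of matrix elements implies a uniform bound is due to Cowling, Haagerup and Howe \cite{CHH}; we prove the version we need. The Markovian argument applies a standard $L^q$ estimate \cite{SV}, and is a relative of the dissipation bound on current fluctuations \cite{GHPE}.

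\section{Entropy, fluctuations, and eternal inflation}

\subsection{Entropy in the decoupling limit}

The bound is in danger only when $dS/dN$ is of order one. Since $d\ln H/dN=-(dS/dN)/2S$, the geometry is then extremely close to de~Sitter for $N\ll S$. We therefore send $G_N\to0$ at fixed $H$, $N$ and $\Delta S$, and set $H=1$.

De~Sitter space is the hyperboloid $-X_0^2+X_1^2+\dots+X_4^2=1$, with isometry group $\mathsf G=SO_0(1,4)$. Its global slices are three-spheres of radius $\cosh t$, rotated by $K=SO(4)$. Let $a_t$ be the boost in the $(0,1)$ plane. It is the time translation of the static patch $W=\{X_1>|X_0|\}$ around the north pole. Let $k_\theta$ be the rotation in the $(1,2)$ plane. Then $r=k_\pi$ maps $W$ to the antipodal patch $rW$.

We make two assumptions.
\begin{itemize}
\item[(i)] {\em Covariance and locality.} The group $\mathsf G$ acts on a von Neumann algebra of observables. We write $X(g)$ for $X$ transported by $g$. Observables localized in antipodal static patches commute.
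\item[(ii)] {\em An invariant vacuum.} There is a $\mathsf G$-invariant normal positive functional $\omega$. It may be a weight, that is, $\omega(1)$ may be infinite. Operators with $\omega(X^\dagger X)<\infty$ define vectors with $\langle X|Y\rangle=\omega(X^\dagger Y)$, and $U(g)|X\rangle=|X(g)\rangle$ is a continuous unitary representation.
\end{itemize}
Physically $\omega$ is the Bunch--Davies, or Hartle--Hawking, vacuum. The non-normalizable case is needed for a field that rolls forever; for a linear potential the invariant weight is constructed in \cite{CP}. The inflating state itself need not be invariant or thermal, and in general it is neither \cite{thermal}.

A macrostate of a Hubble patch is an operator $0\le A\le1$ localized in a static patch. We define its entropy by Einstein's fluctuation formula,
\be\label{boltz}
S(A)=\ln\omega(A)\,.
\ee
Only differences will matter, so the normalization of $\omega$ is irrelevant. This is the usual meaning of horizon entropy at $G_N\to0$ \cite{CLPW,CP}. For instance, a homogeneous shift $\delta V$ of the inflaton potential changes the vacuum weight by $\exp(-8\pi^2\delta V/3H^4)$ \cite{SY,CP}, and the exponent is the change in $\pi/G_NH^2$. Eq.~(\ref{boltz}) also counts matter entropy, as the generalized entropy does. Our theorems concern the quantity (\ref{boltz}). Its identification with the area is the standard semiclassical dictionary, which we do not rederive.

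\subsection{Detecting inflation}

Let $B_0$ be the macrostate ``this patch is still inflating,'' localized in a compact part of $W$ around the north pole at $t=0$. For example, it could project on the smeared inflaton lying above its reheating value. We need only
\be
0\le B_0\le1\,,\qquad 0<w\equiv\omega(B_0)<\infty\,.
\ee
In ordinary models $w$ is dominated by the inflating configurations of largest entropy, those near the end of inflation. We accordingly write $\Se=\ln w$.

We give the detector a small spread in position, orientation and velocity:
\be
B=\int dg\,F(g)B_0(g)\,,\qquad \widetilde B=\int dg\,\widetilde F(g)B_0(g)\,.
\ee
Here $F$ and $\widetilde F$ are fixed smooth probability densities on $\mathsf G$. Their supports are compact, and small enough that both detectors are localized in $W$. We take $\widetilde F>0$ on the support of $F$, so that $\widetilde B$ is slightly wider than $B$. We also take $F$ invariant under left multiplication by the $SO(3)$ that fixes the north pole. Both operators lie between $0$ and $1$ and have weight $w$. If $k\in K$ takes the north pole to $\hat n$, the comoving detector at time $t$ and position $\hat n$ is $B(t,\hat n)=B(ka_t)$.

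Fix a comoving ball $\Sigma\subset S^3$ around the north pole. The measure $d\hat n$ is normalized to one on $S^3$, and $\alpha$ is the measure of $\Sigma$. In a state $\psi$, the probability that a point of $\Sigma$ is inflating after $N$ $e$-foldings is
\be\label{p}
p=\frac1\alpha\int_\Sigma d\hat n\;\psi\big(B(N,\hat n)\big)\,.
\ee
We say that $\psi$ has entropy at least $\Ss$ if it occurs in the vacuum with weight at least $e^{\Ss}$:
\be\label{dom}
\psi(X)\le e^{-\Ss}\,\omega(X)
\ee
for every positive $X$ built from the detectors in (\ref{p}). We set $\Delta S=\Se-\Ss$.

The basic example is the vacuum conditioned on a macrostate $A$,
\be\label{cond}
\psi(X)=\omega(A^{1/2}XA^{1/2})/\omega(A)\,,
\ee
with $A$ localized in a compact part of $rW$. In the Bunch--Davies vacuum the two patches form a thermofield double, so this prepares the mirror macrostate in $W$. For small $\Sigma$, $A$ commutes with all the detectors in (\ref{p}). Then $A^{1/2}XA^{1/2}\le X$, and (\ref{dom}) holds with $\Ss=S(A)$. In this case $\Delta S$ is the difference between the entropies of two macrostates of a single horizon.

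From now on $c$ denotes positive constants, which may change from line to line. They depend only on $F$, $\widetilde F$ and $\Sigma$, and never on the theory, the operator $B_0$ or the state.

\subsection{When inflation ends}

Take $A=\widetilde B(r)$ in (\ref{cond}). This state is prepared by one local measurement at $t=0$, which finds that the universe is inflating. The probability that the observer at the north pole finds inflation at time $t$ is then
\be\label{P}
P(t)=\frac1w\,\omega\big(\widetilde B(r)\,\widetilde B(a_t)\big)\,.
\ee
The two factors commute, so this is an ordinary conditional probability. The expected inflating volume scales as $e^{3t}P(t)$. Following the usual criterion \cite{CDNSZ}, we call inflation non-eternal if this stays bounded:
\be\label{NE}
P(t)\le C\,e^{-3t}+\varepsilon\,,\qquad t\ge0\,,
\ee
with $\varepsilon=0$ and some finite $C\ge1$, which may be arbitrarily large.

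We have included $\varepsilon$ because a normalizable vacuum occasionally fluctuates back into inflation \cite{GV}. Such recycling puts a floor under $P$, which goes to zero as the final vacuum is made deeper. We will track its effect explicitly.

As a check, consider stochastic inflation on a constant slope, with $\sigma=dS/dN=8\pi^2\dot\phi^2/H^4$. The variable $y=\Se-S$ is a Brownian motion with drift $-\sigma$ and variance $2\sigma$ per $e$-folding. The equilibrium distribution, restricted to the inflating region $y>0$, is $e^{-y}dy$. Evolving it gives
\be\label{erfc}
P(t)={\rm erfc}\big(\sqrt{\sigma t}/2\big)\,.
\ee
So (\ref{NE}) holds with $\varepsilon=0$ exactly when $\sigma\ge12$, which is the threshold of \cite{CDNSZ}.

\section{Limits on the duration of inflation}

\subsection{Stochastic inflation}

We begin with the case in which a patch evolves as a Markov process, with $e$-foldings as time. The decoupling limit is not needed here. We assume only detailed balance with respect to a measure $m$, which plays the role of $\omega$. For any number of canonical slowly rolling fields the generator is $(H^2/8\pi^2)\,e^{-S}\partial_a(e^S\partial_a)$, and $dm=H^{-2}e^Sd\phi$. Jumps between vacua are allowed as well, provided they obey detailed balance, as Coleman--De~Luccia transitions do \cite{LW}.

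Stop the process when it leaves the inflating region $I$, and let $m(I)=e^{\Se}<\infty$. The stopped evolution is a positivity-preserving self-adjoint semigroup $e^{-tL}$ on $L^2(I,m)$. Non-eternal inflation now means
\be\label{NEM}
\langle1,e^{-tL}1\rangle\le C\,m(I)\,e^{-3t}\,.
\ee
Let the initial probability density obey $\rho\le e^{-\Ss}$, as in (\ref{dom}). Normalization implies $\Delta S\ge0$. We claim that the probability of inflating for more than $N$ $e$-foldings satisfies
\be\label{markov}
\boxed{\;p\le\exp\left[-\frac{(12N-\Delta S)^2}{48N}\right]\quad\text{for } 12N>\Delta S\,.\;}
\ee

For a bounded function $u$, positivity gives $\langle u,e^{-tL}u\rangle\le\|u\|_\infty^2\langle1,e^{-tL}1\rangle$. By (\ref{NEM}) the spectral measure of $u$ is supported on $[3,\infty)$. Bounded functions are dense, so $L\ge3$.

Next take $q>1$ and $s=1-1/q$. The Stroock--Varopoulos inequality \cite{SV} states that, for any symmetric sub-Markov generator and $u\ge0$ in its $L^q$ domain,
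\be
\langle Lu,u^{q-1}\rangle\ge4s(1-s)\,\big\|L^{1/2}u^{q/2}\big\|_2^2\,.
\ee
The right-hand side is at least $12s(1-s)\|u\|_q^q$. Applied to $\rho_t=e^{-tL}\rho$ this gives
\be
\frac{d}{dt}\|\rho_t\|_q^q=-q\langle L\rho_t,\rho_t^{q-1}\rangle\le-12\,q\,s(1-s)\,\|\rho_t\|_q^q\,.
\ee
Initially $\|\rho\|_q\le e^{-s\Ss}$. H\"older's inequality then yields
\be\label{holder}
p=\int_I\rho_N\,dm\le m(I)^s\|\rho_N\|_q\le e^{s\Delta S-12Ns(1-s)}\,.
\ee
The choice $s=(12N-\Delta S)/24N$ proves (\ref{markov}), and hence (\ref{twelve}).

The exponent cannot be improved. On the slope with $\sigma=12$, which is non-eternal by (\ref{erfc}), the first-passage time from $y=\Delta S$ has density
\be
\frac{\Delta S}{\sqrt{48\pi N^3}}\;e^{-(12N-\Delta S)^2/48N}\,.
\ee
Spreading the starting point over a unit interval, to make $\rho$ bounded, changes $\Delta S$ by $O(1)$. Thus no reversible non-eternal landscape has a slower tail, at exponential accuracy, than the critical constant slope. Setting $s=1/2$ in (\ref{holder}) also gives $e^{3N}p\le e^{\Delta S/2}$. The mean inflating volume therefore obeys the bound found in \cite{DSV1} throughout this class.

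\subsection{General case}\label{general}

The argument above used self-adjointness of the time evolution, which fails as soon as there is inertia or memory. We now replace it by de~Sitter symmetry. Define
\be\label{Q}
Q(t)=(1+t)^2+\int_0^{2t}d\tau\;e^{3\tau/2}P(\tau)\,.
\ee
We will prove that under assumptions (i) and (ii), whether or not inflation is eternal, every state obeying (\ref{dom}) satisfies
\be\label{master}
\boxed{\;p\le c\,(1+N)\,e^{(\Delta S-3N)/2}\;Q(t)^{N/2t}\quad\text{for all }t\ge N>0\,.\;}
\ee

Let us first draw the consequences. If (\ref{NE}) holds with $\varepsilon=0$, then $Q$ grows only polynomially. Sending $t\to\infty$ removes the last factor, together with all dependence on $C$:
\be\label{main}
3N\le\Delta S+2\ln\frac{c\,(1+N)}{p}\,.
\ee
This is (\ref{three}). With recycling, choose $t=t_*=\frac13\ln(1/\varepsilon)$. Provided $t_*\ge N$, the right-hand side of (\ref{main}) gains the term
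\be
\frac{N}{t_*}\,\ln\big[(1+t_*)^2+C+1\big]\,,
\ee
which vanishes as $\varepsilon\to0$ at fixed $N$ and $C$.

Conversely, suppose that (\ref{main}) fails, so that
\be\label{lambda}
\lambda\equiv\frac{\Delta S}{2N}+\frac1N\ln\frac{c\,(1+N)}{p}<\frac32\,.
\ee
Then (\ref{master}) gives $Q(t)\ge e^{(3-2\lambda)t}$ for every $t\ge N$. This is incompatible with $P(\tau)=O(e^{-\lambda'\tau})$ for any $\lambda'>\lambda$. Hence
\be\label{growth}
\limsup_{t\to\infty}\frac1t\ln\big[e^{3t}P(t)\big]\ge3-\lambda\,.
\ee
One finite stretch of inflation that produces too little entropy forces the volume to grow forever.

The proof of (\ref{master}) has three steps. They all concern the vector that describes the inflating fraction of a global slice,
\be\label{v}
v(t)=\frac1{\sqrt w}\int_{S^3}d\hat n\,|B(t,\hat n)\rangle=\Pi_K\,U(a_t)\,\chi\,,\qquad\chi=\frac{|B\rangle}{\sqrt w}\,,
\ee
where $\Pi_K$ projects on $K$-invariant vectors.

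\paragraph{Correlations in space are correlations in time.}
Consider two detectors $B_1,B_2$ on the slice $t\ge0$, separated by an angle $\theta$, and let $x=\sin(\theta/2)$. For two random points on $S^3$, $x$ has distribution
\be\label{xdist}
\frac{16}{\pi}\,x^2\sqrt{1-x^2}\,dx\,.
\ee
By a rotation we can take $B_1=B(a_t)$ and $B_2=B(k_\theta a_t)$. Represent the subgroup $SO_0(1,2)$ by $2\times2$ matrices, up to sign:
\be
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
k_\theta=\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix},\quad
n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\ee
Multiplying out, one finds
\be\label{bruhat}
a_{-t}\,k_\theta\,a_t=n_z\,r\,a_\tau\,n_z\,,\qquad \tau=2t+2\ln x\,,\qquad z=e^{-t}\cot\tfrac\theta2\,.
\ee
So the isometry $r\,n_{-z}\,a_{-t}$ maps our pair to $B(rn_{-z})$ and $B(a_\tau n_z)$.

Since $\widetilde F$ is positive on the compact support of $F$, there is a fixed $0<\delta\le1$ such that, for $|z|\le\delta$, the operator $B(n_z)$ is localized in $W$ and $B(n_z)\le c\widetilde B$. Call the pair {\em distant} if $x\ge e^{-t}/\delta$. Then $z\le\delta$ and $0\le\tau\le2t$, and the transformed detectors lie in antipodal static patches. They therefore commute. They are also bounded by $c\widetilde B(r)$ and $c\widetilde B(a_\tau)$ respectively, so
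\be\label{pair}
B_1B_2\ge0\,,\qquad \omega(B_1B_2)\le c\,w\,P(2t+2\ln x)\qquad\text{for distant pairs.}
\ee
The remaining pairs have total measure at most $c\,e^{-3t}$. For them Cauchy--Schwarz gives $|\omega(B_1B_2)|\le\omega(B^2)\le w$.

Now integrate over all pairs, using (\ref{xdist}) and $x^2dx=\frac12e^{3\tau/2-3t}d\tau$. The result is
\be\label{step1}
\|v(t)\|^2\le c\,e^{-3t}\left[1+\int_0^{2t}d\tau\,e^{3\tau/2}P(\tau)\right].
\ee

\paragraph{A small entropy gain implies large correlations.}
Let $Y=\int_\Sigma d\hat n\,B(N,\hat n)$. By Cauchy--Schwarz and (\ref{dom}),
\be\label{CS}
\alpha^2p^2=\psi(Y)^2\le\psi(Y^2)\le e^{-\Ss}\int_{\Sigma\times\Sigma}\omega(B_1B_2)\,.
\ee
We enlarge the domain of integration to $S^3\times S^3$. By (\ref{pair}) the distant pairs that we add are non-negative. The other added pairs change the integral by at most $c\,w\,e^{-3N}$. Therefore
\be\label{step2}
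p^2\le c\,e^{\Delta S}\big(\|v(N)\|^2+e^{-3N}\big)\,.
\ee

\paragraph{Large correlations cannot switch off.}
We use the following standard facts \cite{reps}. A continuous unitary representation of $\mathsf G$ on a separable space is a direct integral of irreducible ones. The irreducible representations that contain a $K$-invariant vector are labeled by a weight $\gamma$. They are the trivial one ($\gamma=0$), the complementary series ($0<\gamma<\frac32$), and the principal series (${\rm Re}\,\gamma=\frac32$).

Each acts on functions on $S^3$ (on constants only, for $\gamma=0$) by
\be
h(\hat n)\to J_{g^{-1}}(\hat n)^\gamma\,h(g^{-1}\hat n)\,,
\ee
where $J_g$ is the factor by which the conformal map $g$ stretches lengths. The invariant squared norm is $\sum_\ell\kappa_\ell\|h_\ell\|_{L^2}^2$, where $h_\ell$ is the part of $h$ in spherical harmonics of degree $\ell$. For the principal series $\kappa_\ell=1$, while for the complementary series
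\be\label{kappa}
\kappa_\ell=\prod_{j=0}^{\ell-1}\frac{j+3-\gamma}{j+\gamma}\ge1\,.
\ee

Apply this decomposition to the representation generated by $\chi$. Components with no $K$-invariant vector drop out of (\ref{v}). The others combine into a function $h$ on $S^3$ with values in the $K$-invariant subspace, on which $\gamma$ acts as a normal operator. The projector $\Pi_K$ is integration over the sphere. Changing the integration variable by $a_t$, we get
\be\label{poisson}
v(t)=\int d\hat n\;J^{3-\gamma}\,h(\hat n)\,,\qquad J=J_{a_t}=\frac1{e^{-t}(1-x^2)+e^tx^2}\,.
\ee
Here $x=\sin(\theta/2)$, and $\theta$ is now measured from the repelling fixed point of $a_t$.

We next bound $h$ independently of the theory. Because $B$ is $SO(3)$ invariant, $h$ depends only on $\theta$. Expand it in orthonormal zonal harmonics:
\be
h(\theta)=\sum_\ell b_\ell\,Y_\ell(\theta)\,,\qquad Y_\ell(\theta)=\sum_{j=0}^{\ell}\cos\big((\ell-2j)\theta\big)\,.
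\ee
By (\ref{kappa}), $\|b_\ell\|$ is at most the norm of the degree-$\ell$ component of $\chi$. Now $\chi=\int dg\,F(g)U(g)\chi_0$, where $\chi_0=|B_0\rangle/\sqrt w$ has norm at most one. Let ${\cal C}_K$ be the Casimir of $K$, equal to $\ell(\ell+2)$ in degree $\ell$. Moving its derivatives onto $F$ gives $\|(1+{\cal C}_K)^3\chi\|\le c$, and so $\|b_\ell\|\le c\,(\ell+1)^{-6}$. Since $|Y_\ell|\le\ell+1$ and $|Y_\ell(\theta)-Y_\ell(0)|\le\frac12(\ell+1)^3\theta^2$, we obtain
\be\label{hbound}
\|h(\theta)\|\le c\,,\qquad\|h(\theta)-h(0)\|\le c\,x^2\,.
\ee

The kernel obeys $J\le e^t$ and $Jx^2\le e^{-t}$. It also obeys $\int d\hat n\,J^3=1$, since $J^3$ is a Jacobian. With (\ref{xdist}) the first two bounds give
\be\label{Xi}
\int d\hat n\,J^{3/2}\le\frac{16}\pi\int_0^1dx\,x^2\min\big(e^{3t/2},\,e^{-3t/2}x^{-3}\big)=\frac{16}\pi\Big(t+\frac13\Big)e^{-3t/2}\,.
\ee
For real $0\le\gamma\le\frac32$ we have in addition
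\be\label{Jx}
J^{3-\gamma}x^2\le J^{3/2}\,.
\ee
This is clear where $J\le1$. Where $J\ge1$ it follows from $J^3x^2=J^{3/2}\,J^{1/2}\,(Jx^2)\le J^{3/2}e^{-t/2}$. For the same $\gamma$, the function $\varphi_\gamma(t)=\int d\hat n\,J^{3-\gamma}$ satisfies
\be\label{sph}
e^{-\gamma t}\le\varphi_\gamma(t)\le c\,(1+t)\,e^{-\gamma t}\,.
\ee
The lower bound uses $J^{3-\gamma}\ge e^{-\gamma t}J^3$. The upper bound uses $J^{3-\gamma}\le e^{(3/2-\gamma)t}J^{3/2}$ and (\ref{Xi}).

Let $E$ project on real $\gamma<\frac32$, and set $b=Eh(0)$. Then
\be
v(t)-\varphi_\gamma(t)\,b=\int d\hat n\,J^{3-\gamma}(1-E)\,h+\int d\hat n\,J^{3-\gamma}E\,\big[h-h(0)\big]\,.
\ee
In the first term $|J^{3-\gamma}|=J^{3/2}$. In the second we use (\ref{hbound}) and (\ref{Jx}). Both are thus bounded by a constant times (\ref{Xi}), and
\be\label{expansion}
\big\|v(t)-\varphi_\gamma(t)\,b\big\|\le c\,(1+t)\,e^{-3t/2}\,,\qquad\|b\|\le c\,.
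\ee

The slowly decaying part of $v$ is measured by $Z(t)=\|e^{-\gamma t}b\|^2$. This is an integral of $e^{-2\gamma t}$ against a positive measure, so H\"older's inequality gives
\be\label{convex}
Z(N)\le Z(0)^{1-N/t}\,Z(t)^{N/t}\,,\qquad t\ge N\,.
\ee

We can now put the steps together. The lower bound in (\ref{sph}), together with (\ref{expansion}) and (\ref{step1}), gives $Z(t)\le c\,e^{-3t}Q(t)$. Since $Z(0)\le c$, eq.~(\ref{convex}) becomes
\be
Z(N)\le c\,e^{-3N}Q(t)^{N/t}\,.
\ee
The upper bound in (\ref{sph}), together with (\ref{expansion}) and $Q\ge1$, then gives
\be
\|v(N)\|\le c\,(1+N)\,e^{-3N/2}\,Q(t)^{N/2t}\,.
\ee
Inserting this in (\ref{step2}) proves (\ref{master}).

\subsection{Arbitrarily long inflation}

The bound (\ref{main}) does not depend on $C$. If we allow such a dependence, the coefficient doubles. We claim that (\ref{NE}) implies
\be\label{steady}
\boxed{\;p^3\le c\,e^{\Delta S}\big(C\,e^{-6N}+\varepsilon\big)\,.\;}
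\ee

Assume $p>0$, and start from $\alpha^2p^2\le\int_{\Sigma\times\Sigma}\psi(B_1B_2)$. Split the pairs at $x_0=(\alpha p/4)^{1/3}$. For any pair, $|\psi(B_1B_2)|\le\frac12[\psi(B_1)+\psi(B_2)]$. By (\ref{xdist}), the pairs with $x<x_0$ then contribute at most $2\alpha p\,x_0^3=\frac12\alpha^2p^2$.

If $x_0\ge e^{-N}/\delta$, all the other pairs are distant. For them (\ref{dom}), (\ref{pair}) and (\ref{NE}) give
\be\label{joint}
\psi(B_1B_2)\le c\,e^{\Delta S}\big(C\,e^{-6N}x^{-6}+\varepsilon\big)\,.
\ee
Integrating over $x>x_0$, we find $p^2\le c\,e^{\Delta S}(Ce^{-6N}/p+\varepsilon)$, which implies (\ref{steady}).

If instead $x_0<e^{-N}/\delta$, then $p^2\le c\,e^{-6N}$. Eq.~(\ref{dom}) also gives $p\le e^{\Delta S}$. Multiplying the two proves (\ref{steady}) in this case too.

Now fix a non-eternal theory with $\varepsilon=0$. Suppose it has states that inflate for arbitrarily many $e$-foldings with $p$ bounded below, as on an infinite slope. Since $C$ is the same for all of them,
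\be
\liminf_{N\to\infty}\frac{\Delta S}{N}\ge6\,.
\ee
This is (\ref{six}). For a constant rate of entropy production it reads $dS/dN\ge6$, at any coupling and for any sound speed.

In terms of the volume, the result is $e^{3N}\le{\rm const}\times e^{\Delta S/2}$. Ref.~\cite{DSV2} asked for the meaning of the factor $\frac12$. In our derivation it comes from (\ref{bruhat}): two well-separated descendants of the initial patch, each $N$ $e$-foldings later, are related by an isometry to two measurements $2N$ $e$-foldings apart.

\section{Perfect clocks and the null energy condition}

Can the coefficients $3$ and $6$ be increased? Under assumptions (i) and (ii) they cannot, as one sees from classical universes with a perfect clock.

A history is labeled by an integer duration $j\ge1$ and by a choice of waist for de~Sitter space. The latter is a point $\xi$ of the hyperbolic space $\mathsf G/K$, whose origin we call $o$. Observables are bounded functions of $(\xi,j)$. They all commute, so locality is automatic. We take
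\be
\omega=\sum_jm_j\int d{\rm vol}(\xi)\,,\qquad
B_0(g)=\begin{cases}1&\text{if }d(g\,o,\xi)\le j\,,\\0&\text{otherwise.}\end{cases}
\ee
A ball of radius $j$ has volume of order $e^{3j}$, so $w$ is of order $\sum_jm_je^{3j}$. Let $\psi_j$ have duration $j$, with $\xi$ uniform in the unit ball around $o$. It obeys (\ref{dom}) with $\Ss=\ln m_j+O(1)$. By the triangle inequality it inflates with $p=1$ for $N=j-O(1)$ $e$-foldings.

First keep a single value of $j$. Then $P(t)=0$ for $t>2j+O(1)$, so inflation is not eternal, and
\be
\Delta S=3N+O(1)\,.
\ee
As $j$ varies, these models saturate (\ref{main}) up to the logarithm.

Next take $m_j=e^{-6j}$ for all $j$. Now $w$ is finite, and
\be
\Delta S=6N+O(1)\,.
\ee
To estimate $P$, consider a point at distances $d_1,d_2$ from the ends of a geodesic segment of length $t$, and at distance $d$ from its midpoint. Then $\cosh d_1+\cosh d_2=2\cosh(t/2)\cosh d$. Hence two balls of radius $j+O(1)$ with centers $t$ apart overlap in a volume at most $c\,e^{3(j-t/2)}$, and
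\be
P(t)\le c\sum_{j\ge t/2-O(1)}e^{-6j}\,e^{3(j-t/2)}\le c\,e^{-3t}\,.
\ee
This model is non-eternal and saturates (\ref{six}). The two examples are not quantum field theories. They show that any improvement of the coefficients needs an assumption beyond (i) and (ii).

They also show why no energy condition entered the proof. A perfect clock is allowed, but its states must be counted in a de~Sitter invariant way. In the first example the whole entropy gain comes from the $e^{3N}$ possible positions of the waist.

Compare this with ghost inflation \cite{ghost}, the exception identified in \cite{ADNTV}. There a clock runs for arbitrarily many $e$-foldings while the horizon area stays constant. Suppose such a model had a completion satisfying (i) and (ii), in which the area gave the entropy up to terms $o(N)$. Then $\lambda\to0$ in (\ref{lambda}) at large $N$, and by (\ref{growth}) the inflating volume would grow at nearly the maximal rate. A non-eternal completion must therefore either lack an invariant vacuum or hold an entropy of about $3N$ or more that the area does not register. This conclusion concerns inflation itself. It is independent of the limit on observable $e$-foldings set by a late-time cosmological constant \cite{JMSW}.

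\section{Open questions}

We have shown that a non-eternally inflating region cannot produce parametrically more than $e^{\Delta S}$ Hubble volumes, for any local matter sector with a de~Sitter invariant vacuum. Three questions remain.

The first is the best coefficient for an actual quantum field theory. For arbitrarily long inflation it lies between $6$ and the slow-roll value $12$, and we have not proved that it equals $12$ beyond the Markovian regime. Our proof does not use the thermal (KMS) property of the vacuum, which the examples of the last section lack. This is the natural place to look for an improvement.

The second is dynamical gravity. Eqs.~(\ref{master}) and (\ref{steady}) are statements about a fixed background. Applying them to successive stretches of nearly constant $H$ suggests $3N_{\rm tot}\lesssim\Se$ for the whole history. That step is semiclassical, as it is in \cite{ADNTV}, and is not part of our proof.

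The third is the eternal phase. We have bounded from below how fast the volume grows once the entropy bound is violated. We have not addressed the realizations that nevertheless end with finite volume, or the number of measurements available to an observer inside a bubble.

\end{document}
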